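\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\hthree}{\mathbb{H}^3}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{Uniformization of Convex Cores and Ideal Polyhedra by Grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that the convex core of a convex cocompact hyperbolic 3-manifold, or a convex ideal polyhedron, can be recovered from the intrinsic metric of its boundary by repeated grafting and uniformization, from any starting point. I also show that the Ahlfors--Bers theorem belongs to a two-parameter family of uniformization theorems, whose limiting cases are Thurston's problems of prescribed metric and of prescribed bending.
\end{abstract}

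\maketitle

\section{Introduction}

This paper is about finding a convex object in hyperbolic space when only the intrinsic metric of its boundary is given. Rivin \cite{R1} proved that every complete hyperbolic metric of finite area on a punctured sphere is induced on exactly one convex ideal polyhedron, and asked for a way of producing it. Dular and Schlenker \cite{DS2} have recently proved Thurston's conjecture that convex cores are likewise determined by their boundary metric. The two cases will be treated together.

\begin{itemize}
\item[(C)] $M$ is a compact oriented 3-manifold whose interior carries a convex cocompact hyperbolic metric, and $S=\partial M$ is non-empty, with components of genus at least two. The boundary may be compressible. $\PP$ is the space of such metrics up to isotopy. Each is represented by its convex core $P$.
\item[(I)] $S$ is the sphere with $N\ge4$ punctures, and $\PP$ is the space of marked convex ideal polyhedra $P\subset\hthree$ with $N$ vertices, up to orientation preserving isometry.
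\end{itemize}

A two-dimensional $P$ is allowed, its boundary being two-sided, and is called {\em Fuchsian}. Let $\TT$ be the Teichm\"uller space of $S$. Each $P$ has a volume $V(P)$, a boundary metric $m_P\in\TT$ and a bending lamination $\lambda_P$. In case (I), $\lambda_P$ is the set of edges, weighted by the exterior dihedral angles.

To {\em graft} a metric $m$ along $\lambda$ is to replace each leaf of weight $\theta$ by a flat strip of width $\theta$. The result is a Riemann surface $\gr(m,\lambda)\in\TT$. Thurston observed that $\gr(m_P,\lambda_P)$ is the conformal boundary at infinity, which in case (I) is the complement of the vertices in the Riemann sphere. So $P\mapsto\gr(m_P,\lambda_P)$ is a homeomorphism, by the Ahlfors--Bers theorem in case (C) and the uniformization theorem in case (I). Its inverse
\[ Q:\TT\to\PP \]
is found by solving a linear Beltrami equation and taking a convex hull.

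\begin{theorem}\label{metric}
\textbf{Construction from the metric.}
Let $h\in\TT$ and $P_0\in\PP$ be arbitrary, and put
\[ P_{k+1}=Q\bigl(\gr(h,\lambda_{P_k})\bigr). \]
Then $P_k$ converges to the unique $P$ with $m_P=h$. In case {\rm(C)}, if $P$ is not Fuchsian, the error decays exponentially in $k$.
\end{theorem}

There is a dual construction. Call $P$ {\em generic} in case (C) if on each component of $S$ the support of $\lambda_P$ is minimal and cuts the surface into ideal triangles, and in case (I) if all faces of $P$ are triangles.

\begin{theorem}\label{bending}
\textbf{Construction from the bending.}
Let $\lambda$ be the bending lamination of a generic $P$. For every $P_0\in\PP$ the sequence $P_{k+1}=Q(\gr(m_{P_k},\lambda))$ converges to $P$.
\end{theorem}

The map $Q$ itself turns out to be one of a family. For $\tau=s+it$ with $t>0$, let
\[ \gr_\tau(m,\lambda)=\gr(E_{s\lambda}m,\,t\lambda), \]
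where $E_{s\lambda}$ is the earthquake. This is the complex earthquake of \cite{Mc}. Call $\tau$ {\em admissible} if $|s|\le t$ in case (C), and if $s=0$ in case (I).

\begin{theorem}\label{unif}
\textbf{Uniformization by grafting.}
For every admissible $\tau$, the map $P\mapsto\gr_\tau(m_P,\lambda_P)$ is a homeomorphism from $\PP$ onto $\TT$.
\end{theorem}

For $\tau=i$ this is the Ahlfors--Bers theorem. As $t\to0$ the datum becomes the metric $m_P$, and as $t\to\infty$ it is governed by $\lambda_P$. For $\tau=i\tanh r$ the theorem says that every conformal class occurs exactly once on the surface at distance $r$ from $P$.

All three theorems come from two inequalities of opposite sign. Write $l_m(\lambda)$ for the length of $\lambda$ in $m$, and $l_m(\lambda-\lambda')$ for $l_m(\lambda)-l_m(\lambda')$. The {\em grafting inequality} (Theorem \ref{graft}) implies that
\[ l_m(\lambda-\lambda')>l_{m'}(\lambda-\lambda') \]
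whenever two different pairs $(m,\lambda)$ and $(m',\lambda')$ graft to the same Riemann surface. The {\em volume inequality} (Theorem \ref{volume}) says that
\[ 2V(P')-2V(P)\le l_{m_P}(\lambda_{P'}-\lambda_P). \]

\begin{proof}[Outline of the proofs]
Adding the volume inequality to the one with $P$ and $P'$ exchanged gives the reverse of the grafting inequality. So the map of Theorem \ref{unif} is injective, and invariance of domain does the rest. Applied to consecutive terms of the sequence in Theorem \ref{metric}, the two inequalities show that $2V(P_k)-l_h(\lambda_{P_k})$ increases until the solution is reached. Theorem \ref{bending} is similar.
\end{proof}

In the language of convex analysis, bending is a monotone operator, $Q$ is its resolvent, and the two sequences are proximal point iterations \cite{Ro}. That analogy suggested the constructions.

In case (I) Rivin's question was answered by Springborn \cite{Sp} through a convex variational principle, and \cite{R2} does the same for prescribed angles. These methods depend on having finitely many edges. I know of no earlier convergent procedure in case (C), which is the main case of this paper. The results in that case use the uniqueness theorems of \cite{DS1,DS2} and do not reprove them.

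The grafting inequality sharpens the injectivity theorems of Scannell and Wolf \cite{SW} and of Dumas and Wolf \cite{DW}. Its proof uses the length--area method, as in \cite{Ta}, and the curvature equation, whose linearization is used in \cite{SW}. The volume inequality is an auxiliary result here. Its closest antecedents are \cite{R2,Sp} for polyhedra, \cite{CS} for a fixed system of bending curves, and \cite{M2} for $\lambda_{P'}=0$.

\section{Geometry of grafted surfaces}\label{sec-graft}

\subsection{The Thurston metric}

A grafted surface carries a conformal metric $g$ of class $C^{1,1}$, the {\em Thurston metric}, which is flat on the inserted strips and hyperbolic elsewhere. It also carries a complex projective structure.

In case (C) we use the following standard facts \cite{KP,Du,DW}. The projective structure determines $(m,\lambda)$, and this correspondence is a homeomorphism. The metric $g$ depends continuously on the projective structure. The projective structures on a fixed Riemann surface are parametrized homeomorphically by $\lambda$, so those for which $\lambda$ is a weighted multicurve are dense among them.

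In case (I) a lamination will always mean a finite set of disjoint weighted geodesics joining punctures, with the same total weight $a>0$ at every puncture. For $\lambda_P$ we have $a=2\pi$. Lengths are measured between chosen horocycles. If $\lambda$ and $\lambda'$ have the same $a$, then $l_m(\lambda-\lambda')$ does not depend on the choice.

Write a cusp of $m$ as $(dx^2+dr^2)/r^2$ and an inserted strip as $d\theta^2+dr^2/r^2$. Then $r^2g$ is flat near the puncture: it consists of half-strips, and of sectors of total angle $a$. Such an end has a conformal coordinate $w$, vanishing at the puncture, in which its length element is $|w|^{-1-a/2\pi}|A(w)||dw|$, with $A$ holomorphic and $A(0)\ne0$. Up to a constant, $r$ is the flat distance to the boundary of the end. Hence, as $w\to0$,
\begin{equation}\label{cusp}
r=c\,|w|^{-a/2\pi}(1+o(1)),\qquad
g=\Bigl(\frac a{2\pi}\Bigr)^2\frac{|dw|^2}{|w|^2}\,(1+o(1)).
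\end{equation}

\begin{lemma}\label{cont}
The map $(m,P)\mapsto\gr_\tau(m,\lambda_P)$ is continuous. For fixed $h$ and $C$, the surfaces $\gr(h,\lambda_P)$ with $l_h(\lambda_P)\le C$ lie in a compact subset of $\TT$.
\end{lemma}

\begin{proof}
In case (C), grafting, earthquakes and $P\mapsto\lambda_P$ are continuous \cite{Mc,Bo}, and $l_h$ is a proper function on measured laminations.

Consider case (I). A polyhedron near $P$ has the edges of $P$, with nearby weights, together with some diagonals of faces, with small weights \cite{R1}. So if $(m_n,P_n)\to(m,P)$, each compact part of the limiting grafted surface embeds in the $n$th one, respecting the marking, with bilipschitz constant tending to $1$. Regard these embeddings as quasiconformal maps between subsets of the sphere. Suitably normalized, they converge to the identity. The marked configurations of punctures therefore converge.

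For the second statement let $e^{2v}g$ be the Poincar\'e metric of $X=\gr(h,\lambda_P)$. Then $\Delta_gv\ge e^{2v}-1$, and $v\to-\infty$ at the punctures by \eqref{cusp}. The maximum principle gives $v\le0$. For a simple closed curve $\gamma$ it follows that
\[ l_X(\gamma)\le l_h(\gamma)+i(\lambda_P,\gamma). \]
Use small horocycles for $h$. The collar lemma bounds $i(\lambda_P,\gamma)$ by $l_h(\lambda_P)$ times a constant depending on $h$ and $\gamma$. Apply this to finitely many curves which fill $S$.
\end{proof}

\subsection{Two graftings of one surface}

\begin{theorem}\label{graft}
\textbf{Grafting inequality.}
Let $\tau=s+it$ be admissible and suppose that $\gr_\tau(m,\lambda)=\gr_\tau(m',\lambda')=X$. In case {\rm(I)} suppose that $\lambda$ and $\lambda'$ have the same weight at the punctures. Let $g$ and $g'=e^{2u}g$ be the two Thurston metrics on $X$. Then
\begin{equation}\label{G}
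t\,\bigl[l_m(\lambda-\lambda')-l_{m'}(\lambda-\lambda')\bigr]\ \ge\ \int_X(e^u-1)^2\,dA_g.
\end{equation}
The integral vanishes only if $(m,\lambda)=(m',\lambda')$.
\end{theorem}

\begin{proof}
Begin with case (C). Both sides of \eqref{G} depend continuously on the two projective structures on $X$, so we may assume that $\lambda$ and $\lambda'$ are multicurves. Let $F,F'\subset X$ be the two flat parts and $f,f'$ their characteristic functions. All integrals are taken with respect to $dA_g$. Computing the areas of the flat parts gives
\begin{equation}\label{areas}
t\,l_m(\lambda)=\int f,\qquad t\,l_{m'}(\lambda')=\int f'e^{2u}.
\end{equation}

Let $\kappa:X\to(S,m)$ collapse the cylinders of $F$ and undo the earthquake. It is a local isometry for $g$ outside $F$. In oriented flat coordinates $(x,y)$ on $F$, with $x$ along the leaves, it is $(x,y)\mapsto x+\sigma y$, where $\sigma=\pm s/t$. The sign depends only on the convention for earthquakes. Define $\kappa'$ in the same way, with the same $\sigma$.

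Let $p$ be the factor by which $\kappa$ stretches $g$-length along the closed geodesics foliating $F'$. Let $p'$ be the factor by which $\kappa'$ stretches $g'$-length along those foliating $F$. The image of each such curve is at least as long as the geodesic in its homotopy class. Integrating across the cylinders,
\[ t\,l_m(\lambda')\le\int f'p\,e^{u},\qquad t\,l_{m'}(\lambda)\le\int fp'e^{u}. \]
Outside $F$ we have $p=1$, and outside $F'$ we have $p'=1$. On $F\cap F'$ let $\alpha$ be the oriented angle from the first foliation to the second. Since $|\sigma|\le1$,
\[ p+p'=|\cos\alpha+\sigma\sin\alpha|+|\cos\alpha-\sigma\sin\alpha|\le2. \]
Therefore
\begin{equation}\label{cross}
t\,l_m(\lambda')+t\,l_{m'}(\lambda)\le\int(f+f')e^u.
\end{equation}
Put $\psi=1-e^{-u}$. By \eqref{areas} and \eqref{cross}, the left side of \eqref{G} is at least
\[ \int f(1-e^u)+f'e^{2u}\psi=\int\psi\,(f'e^{2u}-f)-f\,e^{-u}(e^u-1)^2. \]
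The curvatures of $g$ and $g'$ are $f-1$ and $f'-1$. They have no singular part, because the metrics are $C^{1,1}$. Thus
\begin{equation}\label{curv}
f'e^{2u}-f=e^{2u}-1-\Delta_g u.
\end{equation}
Substitute this and integrate by parts. The lower bound becomes
\[ \int e^{-u}|\nabla u|^2+e^{-u}(e^u-1)^2\,(e^u+1-f). \]
As $f\le1$, this proves \eqref{G}.

In case (I), make the same computation on the surface $X_\epsilon$ obtained by removing the discs $|w|<\epsilon$. By \eqref{cusp}, the collapse of each boundary circle lies within distance $o(1)$ of a horocycle of $m$, and likewise for $m'$. Measure lengths from these horocycles. The strips have finite total width, so \eqref{areas} and \eqref{cross} hold with error $o(1)$.

It remains to consider the boundary term $\int_{\partial X_\epsilon}\psi\,\partial_nu$. The two laminations have the same weight at the punctures, so $u\to0$ there by \eqref{cusp}. By \eqref{curv}, $\Delta_gu$ is bounded. Interior estimates on the cylindrical ends then bound $|\nabla u|$. The length of $\partial X_\epsilon$ is bounded and $\psi\to0$, so the boundary term tends to zero. This proves \eqref{G} in case (I).

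Finally, suppose that $g=g'$. For any lamination, the curvature of the Thurston metric lies in $[-1,0]$ and has integral $2\pi\chi(S)$. It equals $-1$ on the open set coming from the complement of the lamination, and this set has area $2\pi|\chi(S)|$. So the curvature vanishes almost everywhere else. The open sets belonging to $\lambda$ and $\lambda'$ therefore meet in every component of $X$. Where they meet, both projective structures are that of the hyperbolic metric $g$. The difference of the two structures is a holomorphic quadratic differential, so it vanishes identically, and $(m,\lambda)=(m',\lambda')$. In case (I) one can also simply read off the strips from $g$.
\end{proof}

\section{Geometry of convex cores}\label{sec-core}

The aim of this section is the following comparison.

\begin{theorem}\label{volume}
\textbf{Volume inequality.}
For all $P,P'\in\PP$,
\begin{equation}\label{V}
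2V(P')-2V(P)\le l_{m_P}(\lambda_{P'}-\lambda_P).
\end{equation}
\end{theorem}

We prove it in case (C), and deduce case (I) at the end of the section.

\subsection{The dual volume}

The following known results will be used.

\begin{enumerate}
\item[(a)] The map $P\mapsto m_P$ is a homeomorphism onto $\TT$, and a $C^1$ diffeomorphism away from the Fuchsian cores \cite{DS2}. Surjectivity goes back to \cite{La}.

\item[(b)] Let $\BB$ be the set of measured laminations $\lambda$ whose closed leaves have weight less than $\pi$, such that $i(\lambda,\partial D)>2\pi$ for every essential disc $D$, and such that $i(\lambda,\partial A)$ has a positive lower bound over essential annuli $A$. Then $P\mapsto\lambda_P$ is a bijection from the non-Fuchsian cores to $\BB$ \cite{BO,Le,DS1}. By invariance of domain it is a homeomorphism and $\BB$ is open.

\item[(c)] The function $U(P)=2V(P)-l_{m_P}(\lambda_P)$, which is twice the dual volume, is $C^1$. Its variation is $\dot U=-dl_{\lambda_P}(\dot m_P)$, where $l_\lambda$ denotes the function $m\mapsto l_m(\lambda)$ \cite{KS,M1}.

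\item[(d)] The function $l_\lambda$ is analytic, and its derivatives depend continuously on $\lambda$. Its differential at any one point determines $\lambda$. If $\lambda$ and $\mu$ together fill a surface, then $l_\lambda+l_\mu$ is proper \cite{K1,K2}.

\item[(e)] If $\delta\le\sinh^{-1}1$ is a lower bound for the injectivity radius of the boundary of the convex hull of the limit set, then $l_{m_P}(\lambda_P)\le C(1+\log(1/\delta))$, with $C$ depending only on $S$ \cite{BC}.

\item[(f)] If weighted multicurves $\mu_n$ converge to an element of $\BB$ and have bounded length in the 3-manifolds $P_n$, then a subsequence of the holonomies converges, after conjugation, to a discrete faithful representation \cite{KLO}. For incompressible boundary this is due to Thurston.
\end{enumerate}

By (a) we may regard $U$ as a continuous function on $\TT$. The metric of a Fuchsian core has an orientation reversing symmetry, and such metrics form a locally finite union of proper analytic submanifolds of $\TT$. Away from them, (a) and (c) give
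\begin{equation}\label{dU}
dU=-dl_{\lambda_P}\qquad\text{at the point } m_P.
\end{equation}
The right side is continuous on all of $\TT$. Hence $U$ is $C^1$ on $\TT$, and \eqref{dU} holds everywhere.

For the next two lemmas fix a generic core $P'$, and put $\lambda=\lambda_{P'}$ and $L(P)=l_{m_P}(\lambda)$.

\begin{lemma}\label{bend}
There is a constant $A\ge1$ such that $l_{m_P}(\lambda_P)\le A(1+L(P))$ for all $P$.
\end{lemma}

\begin{proof}
Let $\delta$ be the injectivity radius in (e). We may assume that it is small. Then $m_P$ has a simple closed geodesic of length at most $2\delta$ which bounds a disc in $M$. The lamination $\lambda$ crosses it with weight greater than $2\pi$. The collar lemma gives $L(P)\ge2\pi\log(1/\delta)$, and (e) applies.
\end{proof}

\begin{lemma}\label{compact}
For every $C$, the set of $P$ with $V(P)\le C$ and $L(P)\le C$ is compact.
\end{lemma}

\begin{proof}
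The set is closed. Suppose that it contains a divergent sequence $P_n$. By (a), after passing to a subsequence, $m_n=m_{P_n}$ diverges on one component $S_0$ of $S$. Let $c_n$ be a shortest closed geodesic of $m_n$ on $S_0$. Its length is bounded. We show that its length in the 3-manifold $P_n$ nevertheless tends to infinity, which is absurd.

{\em The curves $c_n$ converge to the support of $\lambda$ on $S_0$.} Any curve fills $S_0$ together with $\lambda$, so by (d) no curve occurs infinitely often among the $c_n$. Hence $l_{m_{P'}}(c_n)\to\infty$. By the collar lemma, $i(c_n,\lambda)$ is bounded by a multiple of $L(P_n)$. Every projective limit of the $c_n$ thus has zero intersection with $\lambda$, and so has the same support as $\lambda$ on $S_0$. That support is a maximal lamination, so it is also the Hausdorff limit of the $c_n$.

{\em The holonomies have a geometrically finite limit.} Choose weighted multicurves $\mu_n\to\lambda$ with $l_{m_n}(\mu_n)\le C+1$. By (f) we may assume that the holonomies $\rho_n$ converge to a discrete faithful representation $\rho$ of $\Gamma=\pi_1M$. We may also assume that the groups $\rho_n(\Gamma)$ converge geometrically to a Kleinian group $\Gamma_\infty\supset\rho(\Gamma)$.

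The unit neighbourhood of $P_n$ has bounded volume, because $V(P_n)$, the area of $\partial P_n$ and, by Lemma \ref{bend}, $l_{m_n}(\lambda_{P_n})$ are all bounded. Every limit point of $\Gamma_\infty$ is approximated by limit points of the groups $\rho_n(\Gamma)$. So the unit neighbourhood of the convex core of $\Gamma_\infty$ has finite volume, and $\Gamma_\infty$ is geometrically finite \cite{Bw}. It is not a lattice, since groups converging geometrically to a lattice are eventually lattices. By a theorem of Thurston \cite{Mo}, its finitely generated subgroup $\rho(\Gamma)$ is geometrically finite.

{\em The curves $c_n$ are long.} Let $\Gamma$ act on the universal cover $H\subset\hthree$ of $P'$. Choose continuous maps $\phi_n,\phi:H\to\hthree$, equivariant for $\rho_n$ and $\rho$, with $\phi_n\to\phi$ uniformly on compact sets. By Floyd's theorem \cite{Fl}, $\phi$ extends continuously to the ideal boundary of $H$. Moreover, two ideal points have the same image only if they are the ends of the axis of an element of $\Gamma$.

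A lifted leaf of $\lambda$ is a geodesic in $H$ and is not an axis. Its ends are therefore sent to the ends of a geodesic. The unit vectors $v$ tangent to lifted leaves form a $\Gamma$-cocompact set, so the image of each leaf stays within a uniform distance of the corresponding geodesic. Follow the leaf from $v$ for time $r$, and let $b(v,r)$ be the signed distance travelled by the projection of the image to that geodesic. Then $b$ is a continuous additive cocycle, and $b(v,r)\to+\infty$ as $r\to+\infty$, for each $v$. By compactness, $b(v,r)\ge r/K-K$ for some $K$. So the images of the leaves are uniform quasigeodesics.

Fix $R$, and represent $c_n$ by a geodesic of $\partial P'$. For large $n$, every segment of length $R$ of a lift of $c_n$ is close to a segment of a leaf. After translating by $\Gamma$ into a fixed compact set, its image under $\phi_n$ is within distance $1$ of the image of that leaf segment under $\phi$. If $R$ is large enough, the local-to-global principle shows that $\phi_n$ maps the whole lift to a quasigeodesic, with constants independent of $n$. The translation length of $\rho_n(c_n)$ is then at least a fixed positive multiple of $l_{m_{P'}}(c_n)$, which tends to infinity.
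\end{proof}

\begin{proof}[Proof of Theorem \ref{volume} in case {\rm(C)}]
By (b) the generic cores are dense, so we may assume that $P'$ is generic. Keep the notation above. The laminations $q\lambda$ with $1\le q\le2A$ lie in $\BB$, so they come from a compact set of cores. Choose $R\ge1$ greater than the maximum of $L$ on that set, and consider
\[ J=U+L+\bigl(\max(L-R,0)\bigr)^2. \]
By Lemma \ref{bend}, $U\ge2V-A(1+L)$. So $L$ and $V$ are bounded on each sublevel set of $J$. By Lemma \ref{compact}, $J$ attains its minimum at some core $P_1$. By \eqref{dU} and (d),
\[ \lambda_{P_1}=q\lambda,\qquad q=1+2\max(L(P_1)-R,0). \]
If $L(P_1)>R$, then Lemma \ref{bend} gives $q\le2A$, contrary to the choice of $R$. Hence $q=1$, and $P_1=P'$ by (b). For every $P$ with $L(P)\le R$ we obtain
\[ U(P)+L(P)\ge U(P')+L(P')=2V(P'). \]
This is \eqref{V}, and $R$ may be taken as large as we like.
\end{proof}

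\subsection{Ideal polyhedra as limits of cores}

\begin{proof}[Proof of Theorem \ref{volume} in case {\rm(I)}]
By continuity we may assume that $P$ and $P'$ have interior. Place $P$ around the origin of the projective model and dilate it by the factor $1+\epsilon$. Cut off each vertex along its polar plane, which is orthogonal to the faces through that vertex. Double the result along the $N$ new faces.

We obtain a hyperbolic handlebody $P_\epsilon$ whose boundary is convex, and is totally geodesic except along the closed geodesics formed by the doubled edges. It is therefore a convex core. The marking of $P$ gives it a marking, and $V(P_\epsilon)\to2V(P)$. Construct $P'_\epsilon$ in the same way.

The new face at a vertex $v$ has perimeter $b_v$ comparable to $\sqrt\epsilon$, and hence area $O(\epsilon)$. By the Gauss--Bonnet formula, the exterior angles of the edges at $v$ add up to $2\pi+O(\epsilon)$. The same holds for $P'_\epsilon$.

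One half of $\partial P_\epsilon$ is a hyperbolic surface with geodesic boundary components of lengths $b_v$, and it converges to $m_P$. Fix a small $c>0$. The equidistant curve of length $c$ about the $v$th boundary component lies at distance $d_v=\cosh^{-1}(c/b_v)=O(\log(1/\epsilon))$ from it, and converges to the horocycle of length $c$. So the double of a fixed arc $e$ from $v$ to $w$ has length
\[ 2\bigl(l_{m_P}(e)+d_v+d_w\bigr)+o(1). \]
Summing over the edges of the two polyhedra,
\[ l_{m_{P_\epsilon}}(\lambda_{P'_\epsilon}-\lambda_{P_\epsilon})
=2\,l_{m_P}(\lambda_{P'}-\lambda_P)+O\bigl(\epsilon\log(1/\epsilon)\bigr)+o(1). \]
Apply case (C) to $P_\epsilon$ and $P'_\epsilon$, and let $\epsilon\to0$.
\end{proof}

\section{Convex cores are determined by their grafted boundary}

\begin{proof}[Proof of Theorem \ref{unif}]
Write $\Phi_\tau(P)=\gr_\tau(m_P,\lambda_P)$. This map is continuous by Lemma \ref{cont}.

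Adding \eqref{V} to the same inequality with $P$ and $P'$ exchanged gives
\[ l_{m_P}(\lambda_P-\lambda_{P'})-l_{m_{P'}}(\lambda_P-\lambda_{P'})\le0. \]
If $\Phi_\tau(P)=\Phi_\tau(P')$, Theorem \ref{graft} then forces $m_P=m_{P'}$ and $\lambda_P=\lambda_{P'}$. So $P$ and $P'$ have the same conformal boundary, and $P=P'$. Thus $\Phi_\tau$ is injective. Since $\PP$ and $\TT$ are manifolds of equal dimension, it is open.

If $\lambda$ has finitely many leaves, there is a map from $\gr(m,\lambda)$ to $\gr_\tau(m,\lambda)$ which is an isometry on the hyperbolic part and affine on the strips. Its dilatation depends only on $\tau$. By continuity, the Teichm\"uller distance between the two surfaces is bounded in terms of $\tau$ for every $\lambda$. So $\Phi_\tau$ is at bounded distance from the homeomorphism $Q^{-1}$, and is therefore proper. Its image is non-empty, open and closed, and $\TT$ is connected.
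\end{proof}

\section{Construction of the realization}

Write $m_k$, $\lambda_k$ and $V_k$ for the metric, bending and volume of $P_k$. In case (I), fix horocycles for $h$.

\subsection{Prescribed metric}

\begin{proof}[Proof of convergence in Theorem \ref{metric}]
Let $T$ be the map taking $P_k$ to $P_{k+1}$. It is continuous by Lemma \ref{cont}. Put $G(P)=2V(P)-l_h(\lambda_P)$.

By construction, $\gr(m_{k+1},\lambda_{k+1})=\gr(h,\lambda_k)$. Let $D_k$ be the integral in \eqref{G} for these two graftings. Using first \eqref{V} and then \eqref{G},
\begin{equation}\label{gain}
G(P_{k+1})-G(P_k)\ \ge\ l_{m_{k+1}}(\lambda_{k+1}-\lambda_k)-l_h(\lambda_{k+1}-\lambda_k)\ \ge\ D_k.
\end{equation}
So $G\circ T\ge G$. If equality holds at some point, then by Theorem \ref{graft} the image of that point has boundary metric $h$.

Next we show that $l_h(\lambda_k)$ is bounded. In case (I) this follows from $G(P_k)\ge G(P_0)$, since the volume is bounded in terms of $N$. In case (C), every measured lamination can be made arbitrarily short by changing the metric. The space of projective laminations is compact, so there are metrics $h_1,\dots,h_p$ with
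\[ \min_j l_{h_j}(\mu)\le\tfrac12\,l_h(\mu)\qquad\text{for all }\mu. \]
Each $h_j$ is the boundary metric of a core. Comparing $P_k$ with these cores by \eqref{V} gives $2V_k\le C+\frac12l_h(\lambda_k)$. Together with $G(P_k)\ge G(P_0)$, this bounds $l_h(\lambda_k)$.

By Lemma \ref{cont}, the $P_k$ stay in a compact set. The increasing sequence $G(P_k)$ therefore converges, and every limit point $P_*$ of the $P_k$ satisfies $G(TP_*)=G(P_*)$. Hence $TP_*$ has boundary metric $h$. It is the unique such element $P$ of $\PP$, by (a) or by \cite{R1}. Every limit point of the $P_k$ is the image under $T$ of a limit point, so $P_k\to P$.
\end{proof}

In case (I) this produces the canonical tessellation asked for in \cite{R1}. For large $k$ the edges of $P_k$ include all of its edges, and the weights of the other edges tend to zero.

For the rate of convergence we need the following regularity results. The metric $m$ is a $C^1$ function of the projective structure obtained by grafting $(m,\lambda)$, and the map $P\mapsto\lambda_P$ is tangentiable \cite{Bo}. The map sending $(m,\lambda)$ to the differential of $l_\lambda$ at $m$ is also tangentiable \cite{KS}. All we use of tangentiability is that such a map $\phi$ satisfies $|\phi(x)-\phi(x_0)|=O(|x-x_0|)$ at each point $x_0$.

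\begin{proof}[Proof of the rate in Theorem \ref{metric}]
Assume that we are in case (C) and that the limit $P$ is not Fuchsian. Work in a chart of $\TT$ about $h$, and put $e_k=G(P)-G(P_k)\ge0$. We prove that for large $k$
\begin{equation}\label{two}
e_k\le C|m_k-h|^2,\qquad |m_{k+1}-h|^2\le CD_k.
\end{equation}

Let $\xi=-dU$. By (a), \eqref{dU} and the results just quoted, $|\xi(m)-\xi(h)|=O(|m-h|)$. By (d), the second derivatives of $l_{\lambda_k}$ are uniformly bounded near $h$. Therefore
\begin{align*}
e_k&=\bigl[U(h)-U(m_k)\bigr]+\bigl[l_h(\lambda_k)-l_{m_k}(\lambda_k)\bigr]\\
&=\bigl(\xi(h)-\xi(m_k)\bigr)(m_k-h)+O(|m_k-h|^2).
\end{align*}
This gives the first inequality.

The pairs $(m_{k+1},\lambda_{k+1})$ and $(h,\lambda_k)$ define two projective structures on one Riemann surface. Let the quadratic differential $q_k$ be their difference. Both structures converge to that of $(h,\lambda_P)$, so $|m_{k+1}-h|\le C\|q_k\|$. It remains to show that $\|q_k\|^2\le CD_k$. It is enough to do so along a subsequence of any given subsequence.

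We may thus assume that the supports of $\lambda_k$ and of $\lambda_{k+1}$ have Hausdorff limits. These are nowhere dense, so some closed disc in $(S,h)$ misses both. For large $k$ it gives a coordinate disc of fixed size on which both Thurston metrics, $g=e^{2\varphi}|dz|^2$ and $e^{2u}g$, are hyperbolic and induce the respective projective structures. On this disc
\[ \Delta_gu=e^{2u}-1,\qquad q_k=2\,(u_{zz}-u_z^2-2\varphi_zu_z)\,dz^2, \]
and $u\to0$ uniformly. By interior elliptic estimates, on a smaller disc
\[ |q_k|\le C\|u\|_{L^2}\le C'\sqrt{D_k}. \]
The supremum over a disc is a norm on the finite-dimensional space of holomorphic quadratic differentials, and the Riemann surfaces converge. Doing this on each component of $S$ proves the second inequality.

By \eqref{gain} and \eqref{two}, $e_k-e_{k+1}\ge D_k\ge C^{-2}e_{k+1}$. So $e_k$ decays exponentially, and so does $|m_{k+1}-h|^2\le Ce_k$. By (a), the same is true of the distance from $P_k$ to $P$.
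\end{proof}

\subsection{Prescribed bending}

\begin{proof}[Proof of Theorem \ref{bending}]
For $P'\in\PP$ put $W(P')=2V(P')+l_{m_{P'}}(\lambda-\lambda_{P'})$. This time $\gr(m_{k+1},\lambda_{k+1})=\gr(m_k,\lambda)$. By \eqref{V}, $2V_{k+1}-2V_k\le l_{m_k}(\lambda_{k+1}-\lambda_k)$. Hence
\[ W(P_k)-W(P_{k+1})\ge l_{m_{k+1}}(\lambda_{k+1}-\lambda)-l_{m_k}(\lambda_{k+1}-\lambda). \]
By Theorem \ref{graft}, the right side is non-negative, and it vanishes only if $\lambda_{k+1}=\lambda$.

If $\mu$ is the bending lamination of any element of $\PP$, then \eqref{V} and the non-negativity of volume give
\begin{equation}\label{bound}
l_{m_k}(\lambda-\mu)\le W(P_k)\le W(P_0).
\end{equation}
In case (C) take $\mu=(1-\eta)\lambda$, which lies in the open set $\BB$ for small $\eta>0$. Then $l_{m_k}(\lambda)$ is bounded. By Lemma \ref{bend} and the definition of $W$, so is $V_k$. By Lemma \ref{compact}, the $P_k$ stay in a compact set.

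In case (I), by \cite{R3}, $\lambda-\mu$ can be any sufficiently small system of weights on the edges of $P$ with sum zero at every vertex. The shear of $m_k$ along an edge is half the alternating sum of the lengths of the four neighbouring edges, so it is the length of a multiple of such a system. Thus \eqref{bound} bounds all the shear coordinates of $m_k$. By \cite{R1}, the $P_k$ again stay in a compact set.

The argument with limit points used for Theorem \ref{metric} now shows that every limit point has bending $\lambda$. It equals $P$, by (b) or by \cite{R3}.
\end{proof}

\section{Directions for further research}

The rate in Theorem \ref{metric} is not explicit. It comes from infinitesimal rigidity at the limit, and no rate is proved here for Fuchsian limits or in case (I). An estimate in terms of $h$ alone would give a bound on the number of steps required.

Theorem \ref{bending} is proved only for generic data. The function $W$ decreases for every realizable $\lambda$, but I have not shown in general that the sequence stays in a compact set.

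The condition $|s|\le t$ is used only in the estimate $p+p'\le2$. I do not know whether Theorem \ref{unif} holds on the whole upper half-plane in case (C).

\begin{thebibliography}{KLO}
\bibitem[Bo]{Bo} F. Bonahon, Variations of the boundary geometry of 3-dimensional hyperbolic convex cores, {\em J. Differential Geom.} 50 (1998).
\bibitem[BO]{BO} F. Bonahon and J.-P. Otal, Laminations mesur\'ees de plissage des vari\'et\'es hyperboliques de dimension 3, {\em Ann. of Math.} 160 (2004).
\bibitem[Bw]{Bw} B. Bowditch, Geometrical finiteness for hyperbolic groups, {\em J. Funct. Anal.} 113 (1993).
\bibitem[BC]{BC} M. Bridgeman and R. Canary, Bounding the bending of a hyperbolic 3-manifold, {\em Pacific J. Math.} 218 (2005).
\bibitem[CS]{CS} Y.-E. Choi and C. Series, Lengths are coordinates for convex structures, {\em J. Differential Geom.} 73 (2006).
\bibitem[DS1]{DS1} B. Dular and J.-M. Schlenker, Convex co-compact hyperbolic manifolds are determined by their pleating lamination, arXiv:2403.10090.
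\bibitem[DS2]{DS2} B. Dular and J.-M. Schlenker, Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core, arXiv:2612.00396.
\bibitem[Du]{Du} D. Dumas, Complex projective structures, in {\em Handbook of Teichm\"uller Theory} II, EMS, 2009.
\bibitem[DW]{DW} D. Dumas and M. Wolf, Projective structures, grafting and measured laminations, {\em Geom. Topol.} 12 (2008).
\bibitem[Fl]{Fl} W. Floyd, Group completions and limit sets of Kleinian groups, {\em Invent. Math.} 57 (1980).
\bibitem[K1]{K1} S. Kerckhoff, Earthquakes are analytic, {\em Comment. Math. Helv.} 60 (1985).
\bibitem[K2]{K2} S. Kerckhoff, Lines of minima in Teichm\"uller space, {\em Duke Math. J.} 65 (1992).
\bibitem[KLO]{KLO} I. Kim, C. Lecuire and K. Ohshika, Convergence of freely decomposable Kleinian groups, {\em Invent. Math.} 204 (2016).
\bibitem[KS]{KS} K. Krasnov and J.-M. Schlenker, A symplectic map between hyperbolic and complex Teichm\"uller theory, {\em Duke Math. J.} 150 (2009).
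\bibitem[KP]{KP} R. Kulkarni and U. Pinkall, A canonical metric for M\"obius structures and its applications, {\em Math. Z.} 216 (1994).
\bibitem[La]{La} F. Labourie, M\'etriques prescrites sur le bord des vari\'et\'es hyperboliques de dimension 3, {\em J. Differential Geom.} 35 (1992).
\bibitem[Le]{Le} C. Lecuire, Plissage des vari\'et\'es hyperboliques de dimension 3, {\em Invent. Math.} 164 (2006).
\bibitem[M1]{M1} F. Mazzoli, The dual Bonahon--Schl\"afli formula, {\em Algebr. Geom. Topol.} 21 (2021).
\bibitem[M2]{M2} F. Mazzoli, The infimum of the dual volume of convex cocompact hyperbolic 3-manifolds, {\em Geom. Topol.} 27 (2023).
\bibitem[Mc]{Mc} C. McMullen, Complex earthquakes and Teichm\"uller theory, {\em J. Amer. Math. Soc.} 11 (1998).
\bibitem[Mo]{Mo} J. Morgan, On Thurston's uniformization theorem for three-dimensional manifolds, in {\em The Smith Conjecture}, Academic Press, 1984.
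\bibitem[R1]{R1} I. Rivin, Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space, arXiv:math/0005234.
\bibitem[R2]{R2} I. Rivin, Euclidean structures on simplicial surfaces and hyperbolic volume, {\em Ann. of Math.} 139 (1994).
\bibitem[R3]{R3} I. Rivin, A characterization of ideal polyhedra in hyperbolic 3-space, {\em Ann. of Math.} 143 (1996).
\bibitem[Ro]{Ro} R. T. Rockafellar, Monotone operators and the proximal point algorithm, {\em SIAM J. Control Optim.} 14 (1976).
\bibitem[SW]{SW} K. Scannell and M. Wolf, The grafting map of Teichm\"uller space, {\em J. Amer. Math. Soc.} 15 (2002).
\bibitem[Sp]{Sp} B. Springborn, Ideal hyperbolic polyhedra and discrete uniformization, {\em Discrete Comput. Geom.} 64 (2020).
\bibitem[Ta]{Ta} H. Tanigawa, Grafting, harmonic maps and projective structures on surfaces, {\em J. Differential Geom.} 47 (1997).
\end{thebibliography}

\end{document}
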